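\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spt}{\widetilde{/\!/}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Path Integrals on a Compact Manifold\\ without Curvature Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the manifold of piecewise geodesic paths in a compact Riemannian
manifold $M$ the volume of the induced $G^1$ metric, weighted by
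$e^{-E/2}$, where $E$ is the energy. Lim proved that, after normalization,
these measures converge to Wiener measure times an explicit density
containing a Fredholm determinant. He assumed equally spaced partitions and
sectional curvature in $[0,\frac{3}{17\dim M})$. We give a short proof
which needs neither assumption. Jacobi's identity for complementary minors
turns the volume density into a determinant on the vector fields that vanish
at the partition points. The operator in this determinant is explicit and
quadratic in the curvature, so no Jacobi field has to be computed or
estimated.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $d$, without
boundary, and let $o\in M$. The path integral quantization of a free particle
on $M$ leads to the formal expression
\begin{equation}\label{e.formal}
\frac1Z\int f(\sigma)\,e^{-\frac12E(\sigma)}\,\mathcal D\sigma,
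\qquad E(\sigma)=\int_0^1 g(\sigma'(s),\sigma'(s))\,ds .
\end{equation}
The integral is over the Hilbert manifold $H(M)$ of paths
$\sigma:[0,1]\to M$ of finite energy with $\sigma(0)=o$. One would like
$\mathcal D\sigma$ to be the volume of the metric
\[
G^1(X,X)=\int_0^1 g\Big(\frac{\nabla X}{ds},\frac{\nabla X}{ds}\Big)\,ds,
\]
where $X$ is a vector field along $\sigma$ with $X(0)=0$. There is no such
volume in infinite dimensions, so one restricts $G^1$ to finite dimensional
submanifolds and takes a limit.

\begin{defn}
For a partition $\cP=\{0=s_0<s_1<\dots<s_n=1\}$, put $J_i=(s_{i-1},s_i]$,
$\Delta_is=s_i-s_{i-1}$ and $|\cP|=\max_i\Delta_is$. The paths in $H(M)$ that
are geodesic on every $J_i$ form a submanifold $H_\cP(M)$ of dimension $nd$.
Let $\Vol_\cP$ be its Riemannian volume for the restriction of $G^1$, and set
\[
d\nu_\cP=(2\pi)^{-nd/2}e^{-\frac12E}\,d\Vol_\cP .
\]
\end{defn}

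The limit of these measures lives on the space $W(M)$ of continuous paths
starting at $o$, with the uniform topology. We write $\nu$ for Wiener measure
on $W(M)$, the law of the diffusion generated by half the Laplacian, and
$\spt_t(\sigma)$ for stochastic parallel translation.

\begin{defn}\label{d.K}
Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For an orthonormal basis
$\{e_i\}$ of $T_mM$, put $\Scal(m)=\sum_{i,j}g(R(e_i,e_j)e_j,e_i)$ and
\[
\Gamma_m=\sum_{i,j=1}^d\Big(R(e_i,R(e_i,\cdot)e_j)e_j
+R(e_i,R(e_j,\cdot)e_i)e_j+R(e_i,R(e_j,\cdot)e_j)e_i\Big).
\]
For $\nu$-almost every $\sigma$, let $K_\sigma$ be the operator on
$L^2([0,1];T_oM)$ given by
\[
(K_\sigma\psi)(s)=\int_0^1(s\wedge t)\,\spt_t(\sigma)^{-1}\,
\Gamma_{\sigma(t)}\,\spt_t(\sigma)\,\psi(t)\,dt .
\]
This operator is trace class (see the proof of Proposition \ref{p.B}). Set
\[
\rho(\sigma)=e^{-\frac16\int_0^1\Scal(\sigma(s))\,ds}
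\sqrt{\det\Big(I+\frac1{12}K_\sigma\Big)} .
\]
\end{defn}

The following theorem gives a meaning to \eqref{e.formal}.

\begin{thm}\label{t.main}
Let $M$ be any compact Riemannian manifold and let $f:W(M)\to\R$ be bounded
and continuous. Then, along arbitrary partitions,
\[
\lim_{|\cP|\to0}\int_{H_\cP(M)}f\,d\nu_\cP=\int_{W(M)}f\rho\,d\nu .
\]
\end{thm}

\subsection{Known Results}

Andersson and Driver \cite{AD} studied $H_\cP(M)$ with the Riemann sum metric
\[
G^1_\cP(X,X)=\sum_{i=1}^n
g\Big(\frac{\nabla X}{ds}(s_{i-1}+),\frac{\nabla X}{ds}(s_{i-1}+)\Big)\Delta_is .
\]
They proved that the measures
$d\nu_{G^1_\cP}=(2\pi)^{-nd/2}e^{-E/2}\,d\Vol_{G^1_\cP}$ converge to $\nu$.
B\"ar and Pf\"affle \cite{BP} obtained related formulas for vector bundles.
Laetsch \cite{La} treated the induced $L^2$ metric in non-positive curvature.

For the induced $G^1$ metric, Theorem \ref{t.main} is due to Lim
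\cite[Theorem 1.14]{Lim} when the partitions are equally spaced and the
sectional curvature lies in $[0,\frac3{17d})$. In \cite[Section 7]{Lim} he
asks whether the upper bound can be dropped, and whether the result holds on
every compact manifold. The survey \cite{Lu2} still records the result under
curvature assumptions, and we know of no proof other than Lim's. Theorem
\ref{t.main} contains his theorem and answers both questions.

We keep Lim's plan, which is to show that the density
$\rho_\cP$ of $\nu_\cP$ with respect to $\nu_{G^1_\cP}$ is uniformly
integrable and converges in measure. We also start from the same facts of
\cite{AD}. No result of \cite{Lim} is used. There the two steps rest on two
different bases of Jacobi fields. The first step needs global estimates for
the Jacobi equation. The second needs a cutoff on the increments, Taylor
expansions of block matrices, and the limit of the trace of every power of a
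random matrix.

Here both steps come from the single exact formula
\[
\rho_\cP^2=\det(I+2S+BB^*)
\]
of Theorem \ref{t.formula}, in which $S$ and $B$ are explicit and linear in
the curvature. The trace of $S$ produces the scalar curvature term. The
determinant of $I+BB^*$ is expressed by a Gaussian integral, so it converges
by bounded convergence and is bounded by a small ball estimate.

The tools are classical. Fields vanishing at the partition points are paired
with broken Jacobi fields in the proof of the Morse index theorem
\cite[\S15]{Mi}. Identities between determinants of Jacobi fields and
functional determinants go back to Cameron and Martin \cite{CM} and to
Gel'fand and Yaglom \cite{GY}. The closest one to ours is in Ludewig
\cite{Lu1}. For a single minimizing geodesic he identifies $\det(I+S)$ with
the Jacobian of the exponential map, and he computes $\Tr S$ as in Lemma
\ref{l.S}. What we believe to be new is the formula for $\rho_\cP$ and the
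resulting bound in Corollary \ref{c.bound}.

\section{Finite Dimensional Approximations}

\begin{notation}
Let $W=W(\R^d)$, with Wiener measure $\mu$, expectation $\E$ and coordinate
Brownian motion $b$. Let $H=H(\R^d)$, with inner product
$\langle h,k\rangle_H=\int_0^1\langle h',k'\rangle\,ds$, and let
$L^2=L^2([0,1];\R^d)$. We write $|\cdot|$ for the Euclidean norm of a vector
and for the operator norm of a $d\times d$ matrix, and $\tr$ for the matrix
trace. For Hilbert space operators, $\|\cdot\|$ is the operator norm,
$\|\cdot\|_1$ the trace norm and $\Tr$ the trace. From now on $Z$ denotes a
standard Gaussian vector in $\R^d$.
\end{notation}

Let $O(M)$ be the bundle of orthonormal frames $v:\R^d\to T_mM$. For
$z\in\R^d$ define a symmetric $d\times d$ matrix $A(v,z)$ by
\[
A(v,z)x=v^{-1}R(vz,vx)vz .
\]
It is a homogeneous quadratic polynomial in $z$ whose coefficients are
continuous in $v$. By compactness, $|A(v,z)|\le\kappa|z|^2$ for some constant
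$\kappa$. The second and fourth moments of the coordinates of $Z$ are
$\delta_{ij}$ and
$\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$.
Comparing with Definition \ref{d.K}, we get
\begin{equation}\label{e.moments}
\E\tr A(v,Z)=-\Scal(m),\qquad
\E\big[A(v,Z)^2\big]=v^{-1}\Gamma_mv=:\Gamma(v).
\end{equation}

Identify $T_oM$ with $\R^d$ by a fixed frame. Cartan's development of
$\omega\in H$ is the path $\sigma\in H(M)$ with
$\sigma'(s)=/\!/_s(\sigma)\omega'(s)$, where $/\!/$ is parallel translation.
Let $b_\cP$ be the piecewise linear interpolation of $b$ at the points of
$\cP$. Let $\phi_\cP\in H_\cP(M)$ be its development, and put
$u_\cP(s)=/\!/_s(\phi_\cP)\in O(M)$. Likewise, let $\tilde\phi$ be the
stochastic development of $b$, which has law $\nu$, and put
$u(s)=\spt_s(\tilde\phi)$.

We use three standard facts, none of which involves the volume $\Vol_\cP$. In
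\cite{AD} the first is Proposition 4.4 and the second is Theorem 4.10 with
Corollary 4.13. The third is the Wong--Zakai theorem, Theorem 4.14 there,
applied to the compact manifold $O(M)$.

\begin{thm}\label{t.AD}
\begin{enumerate}
\item The tangent space of $H_\cP(M)$ at $\phi_\cP$ consists of the fields
$u_\cP h$, where $h\in H$ solves the Jacobi equation
$h''=A(u_\cP,b_\cP')h$ on $[0,1]\setminus\cP$.
\item The law of $\phi_\cP$ is $\nu_{G^1_\cP}$.
\item As $|\cP|\to0$, the uniform distance between $u_\cP$ and $u$, and hence
between $\phi_\cP$ and $\tilde\phi$, tends to $0$ in $\mu$-measure.
\end{enumerate}
\end{thm}

\subsection{The Density of $\nu_\cP$ with respect to $\nu_{G^1_\cP}$}

\begin{defn}
Let $\rho_\cP$ be the random variable on $W$ obtained by evaluating
$d\Vol_\cP/d\Vol_{G^1_\cP}$ at $\phi_\cP$. Thus $\rho_\cP^2$ is the Gram
determinant, for $G^1$, of any $G^1_\cP$-orthonormal basis of the tangent
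space at $\phi_\cP$.
\end{defn}

If $\E\rho_\cP<\infty$ and $f$ is bounded and measurable, Theorem
\ref{t.AD}(2) gives
\begin{equation}\label{e.transfer}
\int_{H_\cP(M)}f\,d\nu_\cP=\E\big[f(\phi_\cP)\,\rho_\cP\big].
\end{equation}

\begin{notation}
The vectors $Z_i=(b(s_i)-b(s_{i-1}))/\sqrt{\Delta_is}$ are independent copies
of $Z$. For $s\in J_i$ put
\[
\underline s=s_{i-1},\qquad \delta(s)=\Delta_is,\qquad
\theta(s)=\frac{s-s_{i-1}}{\Delta_is},\qquad Z_\cP(s)=Z_i .
\]
Suppressing $\cP$ from the notation, set
\[
a(s)=A(u_\cP(s),Z_\cP(s)),\qquad
\ell=\Big(\int_0^1|a(s)|^2\,ds\Big)^{1/2}.
\]
\end{notation}

Since $b_\cP'=\delta^{-1/2}Z_\cP$, Theorem \ref{t.AD}(1) identifies the
tangent space at $\phi_\cP$ with
\[
\cJ=\{h\in H:\ h''=\delta^{-1}ah\text{ on }[0,1]\setminus\cP\}.
\]
On $\cJ$ the two metrics are $G^1(h,h)=\|h\|_H^2$ and
$G^1_\cP(h,h)=\sum_i|h'(s_{i-1}+)|^2\Delta_is$.

\section{Uniform Integrability of $\{\rho_\cP\}$}

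In the first two subsections the partition and the sample path are fixed. The
textbook properties of determinants that we use are listed in Appendix
\ref{s.trace}.

\subsection{A Formula for $\rho_\cP$}

Let $V\subset H$ be the space of paths that are linear on each $J_i$. Its
orthogonal complement $V^\perp$ consists of the paths that vanish on $\cP$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.poincare}
|k(s)|^2\le\Delta_is\int_{J_i}|k'|^2\,dr\qquad(k\in V^\perp,\ s\in J_i).
\end{equation}
Hence $\|\delta^{-1}k\|_{L^2}\le\|k\|_H$, and there is an operator
$D:L^2\to V^\perp$ with $\|D\|\le1$ such that
\[
\langle D\psi,k\rangle_H=\int_0^1\delta^{-1}\langle\psi,k\rangle\,ds
\qquad(\psi\in L^2,\ k\in V^\perp).
\]

\begin{defn}
Define $B:H\to V^\perp$ by $Bh=D(ah)$. Let $S:V^\perp\to V^\perp$ be the
restriction of $B$. It is self-adjoint because each $a(s)$ is symmetric.
\end{defn}

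\begin{thm}\label{t.formula}
The operators $B$ and $S$ are trace class, and
\[
\rho_\cP^2=\det(I+2S+BB^*),
\]
where the determinant is taken on $V^\perp$.
\end{thm}

\begin{proof}
Define $N:H\to H$ by
\[
(Nh)'(s)=\int_{\underline s}^s\delta^{-1}ah\,dr,
\]
and let $T=I-N$. The map $h\mapsto(Nh)'$ is the inclusion $H\to L^2$ followed
by an integral operator with bounded kernel. Both are Hilbert--Schmidt, so
$N$ is trace class. Suppose $Nh=\lambda h$ for a complex $\lambda\neq0$. Then
$h''=(\lambda\delta)^{-1}ah$ on each $J_i$, with $h'(s_{i-1}+)=0$. Since
$h(0)=0$, the function $h$ vanishes on $J_1$, then on $J_2$, and so on. Thus
$N$ has no non-zero eigenvalue. It follows that $T$ is invertible and
$\det T=1$.

The function $(Th)'$ is constant on every $J_i$ exactly when $h\in\cJ$, and
its value on $J_i$ is then $h'(s_{i-1}+)$. So $T$ maps $(\cJ,G^1_\cP)$
isometrically onto $V$. Let $\Pi$ and $Q$ be the orthogonal projections onto
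$V$ and $V^\perp$, and put $F=TT^*$. For an orthonormal basis $\{\eta_j\}$ of
$V$, we obtain
\[
\rho_\cP^2=\det\big\{\langle T^{-1}\eta_j,T^{-1}\eta_l\rangle_H\big\}_{j,l}
=\det\big(\Pi F^{-1}|_V\big).
\]
We now pass to the complementary minor. In the identity
\[
F\,(F^{-1}\Pi+Q)=\Pi+FQ,
\]
the operators $F^{-1}\Pi+Q$ and $\Pi+FQ$ are block triangular for
$H=V\oplus V^\perp$, and $\det F=1$. Taking determinants gives
\[
\rho_\cP^2=\det\big(\Pi F^{-1}|_V\big)=\det\big(QF|_{V^\perp}\big).
\]
Finally, for $k\in V^\perp$, integration by parts on each $J_i$ gives
\[
\langle Nh,k\rangle_H=-\int_0^1\delta^{-1}\langle ah,k\rangle\,ds
=-\langle Bh,k\rangle_H .
\]
So $B=-QN$ is trace class, and $QT=Q+B$ as maps from $H$ to $V^\perp$.
Therefore $QF|_{V^\perp}=(Q+B)(Q+B)^*=I+2S+BB^*$.
\end{proof}

Since $\det(I+BB^*)=\det(I+B^*B)$, the theorem may be written as
\begin{equation}\label{e.factor}
\rho_\cP^2=\det(I+B^*B)\,\det(I+Y),\qquad Y:=2(I+BB^*)^{-1}S .
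\end{equation}
Note that $\|Y\|\le2\|S\|$ and $\|Y\|_1\le2\|S\|_1$.

\subsection{Estimates for $S$ and $B$}

\begin{lem}\label{l.S}
We have
\[
\|S\|\le|\cP|^{1/2}\ell,\qquad \|S\|_1\le\frac{d\ell}4,\qquad
\Tr S=\int_0^1\theta(1-\theta)\tr a\,ds .
\]
\end{lem}

\begin{proof}
For $k\in V^\perp$, \eqref{e.poincare} gives
\[
|\langle Sk,k\rangle_H|\le\sum_i\int_{J_i}|a|\,ds\int_{J_i}|k'|^2\,ds
\le|\cP|^{1/2}\ell\,\|k\|_H^2,
\]
which is the first bound. Next fix $s\in J_i$ and $x\in\R^d$. The functional
$k\mapsto\langle k(s),x\rangle$ on $V^\perp$ is represented by the path with
derivative $(1_{(\underline s,s]}-\theta(s)1_{J_i})x$. The squared norm of
this path is $\delta(s)\theta(s)(1-\theta(s))|x|^2$. So if $\{k_j\}$ is an
orthonormal basis of eigenvectors of $S$, Parseval's identity gives
\[
\sum_jk_j(s)k_j(s)^{\mathsf T}=\delta(s)\theta(s)(1-\theta(s))\,I .
\]
The eigenvalues of $S$ are $\int_0^1\delta^{-1}\langle ak_j,k_j\rangle\,ds$.
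Their absolute values therefore add up to at most
$d\int_0^1\theta(1-\theta)|a|\,ds\le d\ell/4$, and their sum is as stated.
\end{proof}

The quadratic form of $B^*B$ extends from $H$ to all continuous paths:
\[
q_\cP(w):=\|D(aw)\|_H^2\le\ell^2\|w\|_\infty^2\qquad(w\in W).
\]
Hence Lemma \ref{l.gauss} in the Appendix applies, and gives
\begin{equation}\label{e.B}
\Tr B^*B\le4d\ell^2,\qquad
\det(I+B^*B)^{-1/2}=\int_We^{-\frac12q_\cP(w)}\,d\mu(w)\ge e^{-\pi d\ell/2}.
\end{equation}
In this integral $a$ is held fixed and only $w$ varies.

\begin{cor}\label{c.bound}
For every partition and every sample path, $\rho_\cP\le e^{2d\ell}$.
\end{cor}

\begin{proof}
By \eqref{e.factor}, \eqref{e.B}, \eqref{e.detbound} and Lemma \ref{l.S},
$\rho_\cP^2\le e^{\pi d\ell}e^{\|Y\|_1}\le e^{(\pi+\frac12)d\ell}$.
\end{proof}

\subsection{Moments of $\rho_\cP$}

\begin{thm}\label{t.ui}
For every $p\in[1,\infty)$, $\limsup_{|\cP|\to0}\E\rho_\cP^p<\infty$.
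\end{thm}

\begin{proof}
Put $y_i=\sqrt{\Delta_is}\,|Z_i|^2$, so that
$\ell\le\kappa(\sum_iy_i^2)^{1/2}$. We have
\[
\Big(\sum_iy_i^2\Big)^{1/2}
\le\Big(\sum_{y_i\le1}y_i^2\Big)^{1/2}+\sum_{y_i>1}y_i
\le1+\sum_i(y_i\wedge y_i^2).
\]
Let $c=2pd\kappa$ and assume $c|\cP|^{1/2}\le\frac14$. Since
$e^x\le1+xe^x$,
\[
\E e^{c(y_i\wedge y_i^2)}\le1+c\,\E\big[y_i^2e^{cy_i}\big]
\le1+c\,c_d\,\Delta_is,\qquad
c_d:=\E\big[|Z|^4e^{|Z|^2/4}\big]<\infty .
\]
By Corollary \ref{c.bound} and independence,
$\E\rho_\cP^p\le e^c\prod_i(1+c\,c_d\,\Delta_is)\le e^{c(1+c_d)}$.
\end{proof}

\section{Convergence of $\{\rho_\cP\}$ in $\mu$-measure}

The probabilistic input of this section is Theorem \ref{t.AD}(3) and a law of
large numbers.

\begin{lem}\label{l.lln}
Every sequence of partitions with $|\cP|\to0$ has a subsequence along which,
almost surely,
\begin{enumerate}
\item[(a)] $u_\cP\to u$ uniformly, and
\item[(b)] for every polynomial $\chi$ on $\R^d$, the functions
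$\chi(Z_\cP(\cdot))$ converge weakly in $L^2[0,1]$ to the constant
$\E\chi(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{t.AD}(3) we can choose a subsequence for which (a) holds and
the meshes are summable. The random variable
\[
\int_0^t\chi(Z_\cP)\,ds=\sum_i\big|J_i\cap[0,t]\big|\,\chi(Z_i)
\]
has mean $t\,\E\chi(Z)$ and variance at most $|\cP|\,\E[\chi(Z)^2]$. So almost
surely it converges to its mean for all monomials $\chi$ and all rational
$t\in[0,1]$. The case of $\chi^2$ and $t=1$ shows that $\chi(Z_\cP)$ is
bounded in $L^2[0,1]$. The functions $1_{[0,t]}$ span a dense subspace, so (b)
follows.
\end{proof}

Fix such a subsequence, and a sample path for which $u$ is continuous and (a)
and (b) hold. In the next two subsections all limits are deterministic and are
taken along this subsequence. By (b), if bounded measurable functions $c_\cP$
converge uniformly to $c$, then
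\begin{equation}\label{e.average}
\int_0^1c_\cP(s)\,\chi(Z_\cP(s))\,ds\longrightarrow
\E\chi(Z)\int_0^1c(s)\,ds
\end{equation}
for every polynomial $\chi$. Define the step function
\[
\bar a(s)=A(u(\underline s),Z_\cP(s)).
\]
By (a) and uniform continuity, $|a-\bar a|\le\epsilon_\cP|Z_\cP|^2$ with
constants $\epsilon_\cP\to0$. Since $\int_0^1|Z_\cP|^4\,ds$ stays bounded,
\begin{equation}\label{e.freeze}
\ell=O(1),\qquad\int_0^1|a-\bar a|^2\,ds\longrightarrow0 .
\end{equation}
We treat the two factors of \eqref{e.factor} in turn.

\subsection{Convergence of $\det(I+Y)$}

\begin{prop}\label{p.Y}
$\det(I+Y)\to\exp\big(-\frac13\int_0^1\Scal(\tilde\phi(s))\,ds\big)$.
\end{prop}

\begin{proof}
By Lemma \ref{l.S} and \eqref{e.freeze}, $\|S\|\to0$ and $\|S\|_1=O(1)$. The
same then holds for $Y$. Also $2S-Y=2(I+BB^*)^{-1}BB^*S$, so \eqref{e.B}
gives
\[
|2\Tr S-\Tr Y|\le2\|S\|\Tr B^*B\longrightarrow0 .
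\]
Hence $\det(I+Y)=\exp(2\Tr S+o(1))$, by \eqref{e.detlog}. The mean of
$\theta(1-\theta)$ on each $J_i$ is $\frac16$, so Lemma \ref{l.S} and
\eqref{e.freeze} give
\[
\Tr S=\frac16\int_0^1\tr\bar a\,ds+o(1).
\]
Now $\tr\bar a(s)$ is a quadratic polynomial in $Z_\cP(s)$ whose coefficients
converge uniformly in $s$. By \eqref{e.average} and \eqref{e.moments}, its
integral tends to $-\int_0^1\Scal(\tilde\phi(s))\,ds$.
\end{proof}

\subsection{Convergence of $\det(I+B^*B)$}

\begin{prop}\label{p.B}
$\det(I+B^*B)\to\det\big(I+\frac1{12}K_{\tilde\phi}\big)$.
\end{prop}

\begin{proof}
Suppose $\psi\in L^2$ is constant on each $J_i$. Then
$D\psi=\frac12\delta\theta(1-\theta)\psi$, because this path lies in
$V^\perp$ and has second derivative $-\delta^{-1}\psi$ on each $J_i$. Its
first derivative is $(\frac12-\theta)\psi$, so
\[
\|D\psi\|_H^2=\tfrac1{12}\|\psi\|_{L^2}^2 .
\]
Let $w\in W$ and put $\bar w(s)=w(\underline s)$. Then $\bar w\to w$
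uniformly, and $aw-\bar a\bar w\to0$ in $L^2$ by \eqref{e.freeze}. Using
$\|D\|\le1$ and taking $\psi=\bar a\bar w$, we find
\[
q_\cP(w)=\frac1{12}\int_0^1\langle\bar a^2\bar w,\bar w\rangle\,ds+o(1)
\longrightarrow
q(w):=\frac1{12}\int_0^1\langle\Gamma(u(s))w(s),w(s)\rangle\,ds .
\]
The limit again comes from \eqref{e.average} and \eqref{e.moments}, since the
integrand is a quartic polynomial in $Z_\cP(s)$ with uniformly convergent
coefficients.

By bounded convergence,
$\int_We^{-q_\cP/2}\,d\mu\to\int_We^{-q/2}\,d\mu>0$. Hence \eqref{e.B} and
Lemma \ref{l.gauss} give $\det(I+B^*B)\to\det(I+U_q)$, where $U_q$ is the
operator of the form $q$ on $H$.

It remains to identify this determinant. The inclusion $\iota:H\to L^2$ is
Hilbert--Schmidt, with adjoint
$(\iota^*\psi)(s)=\int_0^1(s\wedge t)\psi(t)\,dt$. Regarding $\Gamma(u)$ as a
multiplication operator on $L^2$, we have
\[
U_q=\tfrac1{12}\,\iota^*\Gamma(u)\,\iota,\qquad
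K_{\tilde\phi}=\iota\,\iota^*\Gamma(u).
\]
So $K_{\tilde\phi}$ is trace class and
$\det(I+U_q)=\det(I+\frac1{12}K_{\tilde\phi})$.
\end{proof}

\begin{thm}\label{t.measure}
As $|\cP|\to0$, $\rho_\cP\to\rho(\tilde\phi)$ in $\mu$-measure.
\end{thm}

\begin{proof}
By Lemma \ref{l.lln}, Equation \eqref{e.factor} and Propositions \ref{p.Y}
and \ref{p.B}, every sequence of partitions with $|\cP|\to0$ has a
subsequence along which $\rho_\cP\to\rho(\tilde\phi)$ almost surely.
\end{proof}

\section{$L^p$ Convergence of $\{\rho_\cP\}$}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Theorems \ref{t.AD}(3) and \ref{t.measure},
$f(\phi_\cP)\rho_\cP\to f(\tilde\phi)\rho(\tilde\phi)$ in $\mu$-measure. For
any $p\in[1,\infty)$, Theorem \ref{t.ui} shows that these random variables
are bounded in $L^{2p}(\mu)$ once $|\cP|$ is small. Hence they converge in
$L^p(\mu)$. Taking $p=1$ and using \eqref{e.transfer},
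\[
\int_{H_\cP(M)}f\,d\nu_\cP=\E\big[f(\phi_\cP)\rho_\cP\big]
\longrightarrow\E\big[f(\tilde\phi)\rho(\tilde\phi)\big]
=\int_{W(M)}f\rho\,d\nu .\qedhere
\]
\end{proof}

\section{Further Questions}

\begin{enumerate}
\item Laetsch's theorem \cite{La} for the induced $L^2$ metric assumes
non-positive curvature, which guarantees that certain Jacobi matrices are
invertible. Theorem \ref{t.formula} is not affected by conjugate points. Does
a similar formula remove that assumption?
\item Does the argument extend to pinned paths, a problem also proposed in
\cite[Section 7]{Lim}?
\end{enumerate}

\appendix

\section{Trace Class Operators}\label{s.trace}

The following facts are standard; see \cite[Chapters 1--3]{Si}. Our Hilbert
spaces are real, and eigenvalues refer to the complexification.

\begin{enumerate}
\item If $C$ is trace class and $C_1,C_2$ are bounded, then
$\|C_1CC_2\|_1\le\|C_1\|\,\|C\|_1\|C_2\|$.
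\item If $C_1$ and $C_2$ are Hilbert--Schmidt, then $C_1C_2$ and $C_2C_1$ are
trace class with the same trace, and $\det(I+C_1C_2)=\det(I+C_2C_1)$.
\item On operators $I+C$ with $C$ trace class, the determinant is
multiplicative and invariant under adjoints. For a block triangular operator
it is the product of the determinants of the diagonal blocks.
\item Let $\lambda_j$ be the non-zero eigenvalues of a trace class operator
$C$, with algebraic multiplicity. Then $\sum|\lambda_j|\le\|C\|_1$,
$\Tr C=\sum\lambda_j$ and $\det(I+C)=\prod(1+\lambda_j)$. The operator $I+C$
is invertible if this product is not zero.
\end{enumerate}

The last fact, together with $|\log(1+\lambda)-\lambda|\le|\lambda|^2$ for
$|\lambda|\le\frac12$, gives
\begin{gather}
|\det(I+C)|\le e^{\|C\|_1},\label{e.detbound}\\
\det(I+C)=e^{\Tr C+r}\ \text{ with }\ |r|\le\|C\|\,\|C\|_1,
\qquad\text{if }\|C\|\le\tfrac12 .\label{e.detlog}
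\end{gather}

\section{Gaussian Integrals}

The lemma below combines the classical formula for the Wiener integral of a
quadratic exponential (compare \cite{CM}) with the classical small ball
bound. Its proof uses the It\^o--Nisio theorem \cite{IN}: if $\{h_j\}$ is an
orthonormal basis of $H$ and $\gamma_j$ are independent standard normal
variables, then $\sum_j\gamma_jh_j$ converges uniformly almost surely, and
the sum has law $\mu$.

\begin{lem}\label{l.gauss}
Let $q$ be a quadratic form on $W$ with $0\le q(w)\le\ell^2\|w\|_\infty^2$
for a constant $\ell\ge0$. Let $U_q$ be the self-adjoint operator on $H$ with
$\langle U_qh,h\rangle_H=q(h)$. Then $U_q$ is trace class, and
\[
\Tr U_q\le4d\ell^2,\qquad
\det(I+U_q)^{-1/2}=\int_We^{-q/2}\,d\mu\ge e^{-\pi d\ell/2}.
\]
\end{lem}

\begin{proof}
The form $q$ is continuous on $W$, and the inclusion $H\to W$ is compact. So
$U_q$ is compact and has an orthonormal eigenbasis $\{h_j\}$, with
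eigenvalues $\lambda_j\ge0$. By the It\^o--Nisio theorem, the law of $q$
under $\mu$ is that of $\sum_j\lambda_j\gamma_j^2$. Together with Doob's
inequality this gives
\[
\sum_j\lambda_j=\int_Wq\,d\mu\le4d\ell^2,\qquad
\int_We^{-q/2}\,d\mu=\prod_j(1+\lambda_j)^{-1/2}.
\]

For the lower bound we may assume $\ell>0$. Let $\beta$ be a real Brownian
motion and let $\tau$ be its exit time from $(-\epsilon,\epsilon)$. Stopping
the martingale $e^{\pi^2t/(8\epsilon^2)}\cos(\pi\beta_t/(2\epsilon))$ at
$\tau\wedge1$ shows that $\tau>1$ with probability at least
$e^{-\pi^2/(8\epsilon^2)}$. If all $d$ coordinates of $w$ stay in
$(-\epsilon,\epsilon)$, then $q(w)\le d\ell^2\epsilon^2$. Therefore
\[
\int_We^{-q/2}\,d\mu\ge
\exp\Big(-\frac{d\ell^2\epsilon^2}2-\frac{d\pi^2}{8\epsilon^2}\Big).
\]
Take $\epsilon^2=\pi/(2\ell)$.
\end{proof}

\begin{thebibliography}{Lud18b}

\bibitem[AD99]{AD} L. Andersson and B. K. Driver, \emph{Finite dimensional
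approximations to Wiener measure and path integral formulas on manifolds},
J. Funct. Anal. \textbf{165} (1999), 430--498.

\bibitem[BP08]{BP} C. B\"ar and F. Pf\"affle, \emph{Path integrals on
manifolds by finite dimensional approximation}, J. Reine Angew. Math.
\textbf{625} (2008), 29--57.

\bibitem[CM45]{CM} R. H. Cameron and W. T. Martin, \emph{Evaluation of
various Wiener integrals by use of certain Sturm--Liouville differential
equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 73--90.

\bibitem[GY60]{GY} I. M. Gel'fand and A. M. Yaglom, \emph{Integration in
functional spaces and its applications in quantum physics}, J. Math. Phys.
\textbf{1} (1960), 48--69.

\bibitem[IN68]{IN} K. It\^o and M. Nisio, \emph{On the convergence of sums of
independent Banach space valued random variables}, Osaka J. Math. \textbf{5}
(1968), 35--48.

\bibitem[Lae13]{La} T. Laetsch, \emph{An approximation to Wiener measure and
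quantization of the Hamiltonian on manifolds with non-positive sectional
curvature}, J. Funct. Anal. \textbf{265} (2013); arXiv:1210.3524.

\bibitem[Lim07]{Lim} A. P. C. Lim, \emph{Path integrals on a compact manifold
with non-negative curvature}, Rev. Math. Phys. \textbf{19} (2007);
arXiv:math/0612711.

\bibitem[Lud18a]{Lu1} M. Ludewig, \emph{Heat kernel asymptotics, path
integrals and infinite-dimensional determinants}, J. Geom. Phys.
\textbf{131} (2018); arXiv:1607.05891.

\bibitem[Lud18b]{Lu2} M. Ludewig, \emph{Heat kernels as path integrals},
arXiv:1810.07898.

\bibitem[Mil63]{Mi} J. Milnor, \emph{Morse theory}, Ann. of Math. Studies 51,
Princeton University Press, 1963.

\bibitem[Sim05]{Si} B. Simon, \emph{Trace ideals and their applications},
2nd ed., Math. Surveys Monogr. 120, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
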